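\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newenvironment{result}[1]
  {\par\medskip\noindent{\sc #1.}\ \itshape}{\par\medskip}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pert}{\mathcal{P}}
\newcommand{\Maps}{\mathcal{S}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Ug}{\mathsf{U}}
\newcommand{\Wg}{\mathsf{W}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}[2]{\|#1-#2\|_{\Pert}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dgm}{Dgm}

\title{Proving the Stability of Well Diagrams \\ by Counting Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The stability theorem of Edelsbrunner, Morozov, and Patel bounds the distance
  between two well diagrams by the distance between the mappings.
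  We show that it is false as stated, even if all diagrams are defined.
  We then prove, in a few lines, a corrected theorem with the same hypotheses and
  the same bound.
  It concerns canonical subgroups of the well groups, and it becomes the original
  theorem whenever the two lemmas behind the original proof are true.
  We verify these lemmas for isolated fixed points of bounded mappings, for apparent
  contours, and for level sets of real-valued functions.
\end{abstract}

{\small\noindent{\bf Keywords.}
Well groups, well diagrams, robustness, perturbations, bottleneck distance,
stability, counterexamples.}

\section{Introduction}
\label{sec1}

A well diagram records the ranks of the well groups and nothing else.
Its stability is therefore an inequality between ranks, and this paper treats it
as one.

\paragraph{Motivation.}
Edelsbrunner, Morozov, and Patel \cite{EMP11} introduce well groups to capture the
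homology of a preimage, $f^{-1}(\A)$, that no perturbation of a given size can remove.
Their Stability Theorem for Well Diagrams asserts that
\begin{equation}
  W_\infty(\Dgm(\Ug_f), \Dgm(\Ug_g)) \;\leq\; \dist{f}{g}
  \label{eqn:claim}
\end{equation}
for any two admissible mappings in any metric space of perturbations, $\Pert$.
Their argument arranges the well groups in zigzag modules \cite{CadS10}, chooses
compatible bases for the left filtrations, and follows basis vectors through two
further modules spliced from those of $f$ and $g$.
We know of no other proof.

The argument rests on the Shrinking Wellness Lemma and the Bridge Lemma.
Bannwart \cite{Ban26} recently disproved the first of these, using a small space of
perturbations.
He also proved it in dimension zero, for mappings to $\R^n$ with tame well function,
$\A$ a point, and all continuous perturbations allowed.
His paper does not address the Bridge Lemma or the inequality (\ref{eqn:claim}).
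Before simplifying the proof, we thus have to determine what is true.

\paragraph{Results.}
We do not prove (\ref{eqn:claim}) in the generality in which it is stated, because
it is false there.
Our contributions are:
\begin{enumerate}
  \item an example in which every mapping satisfies the Shrinking Wellness Lemma,
    the right side of (\ref{eqn:claim}) is $1$, and the left side is infinite;
  \item a short proof of stability, under the original hypotheses, for subgroups of
    the well groups that we call cores, which equal the well groups exactly when the
    two lemmas hold;
  \item direct proofs of both lemmas, and hence of (\ref{eqn:claim}) itself, in two
    standard settings, and an example showing that allowing all continuous
    perturbations is not enough in general.
\end{enumerate}
The proof of stability uses no zigzag modules, no bases, and no result of
\cite{EMP11}.
The construction of cores adapts an idea of MacPherson and Patel \cite{MaPa18}.
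The proofs in the third item build on Bannwart \cite{Ban26} and on Bendich,
Edelsbrunner, Morozov, and Patel \cite{BEMP13}.

\paragraph{Outline.}
Section \ref{sec2} recalls the definitions.
Section \ref{sec3} gives the counterexample.
Section \ref{sec4} states and proves the corrected theorem.
Section \ref{sec5} applies it to the unmodified well diagrams.
Section \ref{sec6} lists what remains open.

\section{Background}
\label{sec2}

The definitions in this section are those of \cite{EMP11}, in a notation that
displays the mapping.

\paragraph{Homology.}
We write $\Hg$ for homology with coefficients in a field, summed over all
dimensions.
Groups are thus vector spaces, subgroups are linear subspaces, and rank means
dimension.
A subspace $Z \subseteq K$ \emph{carries} a class in $\Hg(K)$ if the class lies in
the image of $\Hg(Z) \to \Hg(K)$.
The proof of stability uses only that $\Hg$ is a functor, so it applies to singular
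and to \v{C}ech homology, and also to one dimension at a time.

\paragraph{Well groups.}
Let $\X$ and $\Y$ be topological spaces, $\A \subseteq \Y$ a subspace, and $\Pert$ a
set of continuous mappings from $\X$ to $\Y$ with a metric, written $\dist{f}{g}$.
Set $Z_h = h^{-1}(\A)$.
A mapping $f$ is \emph{admissible} if $\Hg(Z_f)$ has finite rank, and $h \in \Pert$
is an \emph{$r$-perturbation} of $f$ if $\dist{f}{h} \leq r$.
The \emph{well function} of $f$ and its sublevel sets are
\[
  f_\A(x) = \inf \{ \dist{f}{h} \mid h \in \Pert,\; x \in Z_h \},
  \qquad
  \X_f(r) = f_\A^{-1}[0,r].
\]
The \emph{well group}, $\Ug_f(r) \subseteq \Hg(\X_f(r))$, consists of the classes
carried by $Z_h$ for every $r$-perturbation $h$ of $f$.
Taking $h = f$ shows that its rank is at most that of $\Hg(Z_f)$.

We write $(g,r) \preceq (f,s)$ if $r + \dist{f}{g} \leq s$.
In this case, the triangle inequality shows that every $r$-perturbation of $g$ is an
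$s$-perturbation of $f$.
It also gives $f_\A \leq g_\A + \dist{f}{g}$, so $\X_g(r) \subseteq \X_f(s)$.
We denote the induced map by
\[
  \iota : \Hg(\X_g(r)) \to \Hg(\X_f(s)).
\]

\paragraph{Diagrams.}
Let $\rho : [0,\infty) \to \{0,1,2,\ldots\}$ be non-increasing.
Its \emph{diagram}, $\Dgm(\rho)$, is the multiset that contains each positive radius
as many times as $\rho$ drops there, $\lim_{r\to\infty} \rho(r)$ copies of $\infty$,
and countably infinitely many copies of $0$.
Listed from the largest down, its points are
\begin{equation}
  u_k = \inf \{ r \geq 0 \mid \rho(r) < k \}, \qquad k = 1, 2, \ldots,
  \label{eqn:points}
\end{equation}
where $\inf \emptyset = \infty$.
The \emph{bottleneck distance}, $W_\infty$, between two diagrams is the infimum, over
all bijections, of the supremum distance between matched points, with $\infty$ at
distance zero from itself.
The diagram of a family of groups indexed by $r$ is that of its rank function.
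In particular, the \emph{well diagram}, $\Dgm(\Ug_f)$, is the diagram of
$r \mapsto \rank \Ug_f(r)$.
It is defined only if this function does not increase.

\section{Locating the Gap}
\label{sec3}

We first combine the two lemmas of \cite{EMP11} into one property.
We then show that this property can fail, and the theorem with it.

\paragraph{Shrinking systems.}
Let $\Maps \subseteq \Pert$ be a set of admissible mappings, namely the ones we wish
to compare.
Perturbations continue to range over all of $\Pert$.
\begin{result}{Definition}
  A \emph{system} on $\Maps$ is a choice of subgroups
  $\Wg_f(r) \subseteq \Ug_f(r)$, for all $f \in \Maps$ and $r \geq 0$.
  It \emph{shrinks} if
  \begin{equation}
    \Wg_f(s) \subseteq \iota(\Wg_g(r))
    \quad \text{whenever } f, g \in \Maps \text{ and } (g,r) \preceq (f,s).
    \label{eqn:shrink}
  \end{equation}
\end{result}
For $\Wg = \Ug$, the case $f = g$ is the Shrinking Wellness Lemma, and the case
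$s = r + \dist{f}{g}$ is the Bridge Lemma.
Composing the two gives the general case, so together they say that the well groups
shrink.
What follows from the definitions is weaker.
For each $r$-perturbation $h$ of $g$, a class in $\Ug_f(s)$ has a preimage under
$\iota$ that is carried by $Z_h$, but this preimage may depend on $h$.
As Bannwart \cite{Ban26} observes for the first lemma, linear maps do not commute
with intersections.

\paragraph{Counterexample.}
Let $\X = \R$ and $\Y = \R^2$, and let $\A$ be the union of a wedge and a ray,
\[
  \A = \{ (x,y) \mid 0 \leq x \leq y \} \;\cup\; \{ (x,-x) \mid x \geq 0 \}.
\]
Let $\Pert$ consist of the mappings $h_n(x) = (x,n)$, for all integers $n$, with the
supremum distance, $\dist{h_m}{h_n} = |m-n|$.
The preimage of $\A$ under $h_n$ is $Z_n = [0,n]$ if $n \geq 0$, and $Z_n = \{-n\}$
if $n < 0$.
All mappings are thus admissible.
Writing $k = \lfloor r \rfloor$, the sublevel set of $h_n$ at radius $r$ is
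$Z_{n-k} \cup \ldots \cup Z_{n+k}$.
\begin{itemize}
  \item For $n \geq 0$, this union is the interval $[0,n+k]$, and no $Z_m$ is empty.
    The well group is therefore the entire homology group, of rank one, at every
    radius.
  \item For $n < 0$ and $r < 1$, the union is a point and the well group has rank one.
    For $n < 0$ and $r \geq 1$, the point $k-n$ is isolated in the union.
    The singletons $Z_{n-k}$ and $Z_n$ lie in different components, so the only class
    carried by both is zero, and the well group vanishes.
\end{itemize}
Every mapping in $\Pert$ satisfies the Shrinking Wellness Lemma, so all well modules
and well diagrams of \cite{EMP11} exist.
The only non-zero point in the diagram of $h_0$ is $\infty$, and the only one in the
diagram of $h_{-1}$ is $1$.
Hence,
\[
  W_\infty(\Dgm(\Ug_{h_0}), \Dgm(\Ug_{h_{-1}})) = \infty
  \qquad \text{while} \qquad \dist{h_0}{h_{-1}} = 1.
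\]
This contradicts (\ref{eqn:claim}), and it would do so with any constant factor on
the right side.

\section{Proving Stability}
\label{sec4}

We translate the bottleneck distance into ranks, discard the classes that violate
(\ref{eqn:shrink}), and read off the theorem.

\paragraph{Counting.}
As in \cite{EMP11}, we match the points of two diagrams in sorted order, but we need
not know that this matching is optimal.
The following lemma is the familiar relation between monotone functions and their
generalized inverses.
\begin{result}{Counting Lemma}
  Let $\rho, \sigma : [0,\infty) \to \{0,1,2,\ldots\}$ be non-increasing and
  $\ee \geq 0$.
  Then $W_\infty(\Dgm(\rho), \Dgm(\sigma)) \leq \ee$ iff
  $\rho(s) \leq \sigma(r)$ and $\sigma(s) \leq \rho(r)$ whenever $s > r + \ee$.
\end{result}
\begin{proof}
  Let $u_k$ and $v_k$ be the points (\ref{eqn:points}) of $\rho$ and $\sigma$, and
  assume the two inequalities.
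  If $\sigma(r) < k$, then $\rho(s) < k$ for all $s > r + \ee$.
  Hence $u_k \leq v_k + \ee$, and by symmetry $v_k \leq u_k + \ee$.
  Matching $u_k$ with $v_k$ gives the bound.

  Conversely, assume the bound, and let $s > r + \ee$ and $k = \rho(s) \geq 1$.
  Then $u_1, \ldots, u_k \geq s$, and a bijection that moves every point by less than
  $s - r$ takes them to $k$ points greater than $r$.
  Thus $v_k > r$, which implies $\sigma(r) \geq k$.
  The other inequality is symmetric.
\end{proof}
Only the first half is needed below.
The second half shows that every proof of stability has to establish these rank
inequalities.

\paragraph{Cores.}
Although linear maps do not commute with intersections, they do commute with sums.
This suggests the following correction, modeled on the maximal sub-episheaf of
MacPherson and Patel \cite{MaPa18}.
\begin{result}{Definition}
  The \emph{core}, $\Cg_f(r) \subseteq \Ug_f(r)$, is the sum of the subgroups
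  $\Wg_f(r)$ over all shrinking systems $\Wg$ on $\Maps$.
\end{result}
The zero system shrinks, so the sum has at least one term.

\paragraph{Main result.}
The theorem places no conditions on the spaces or on the perturbations.
\begin{result}{Corrected Stability Theorem}
  Let $\X$ and $\Y$ be topological spaces, $\A \subseteq \Y$, $\Pert$ a metric space
  of perturbations, and $\Maps \subseteq \Pert$ a set of admissible mappings.
  For all $f, g \in \Maps$, the diagrams of the cores are defined and satisfy
  \[
    W_\infty(\Dgm(\Cg_f), \Dgm(\Cg_g)) \;\leq\; \dist{f}{g}.
  \]
  Moreover, $\Cg = \Ug$ iff the well groups shrink on $\Maps$, and in this case
  (\ref{eqn:claim}) holds for all $f, g \in \Maps$.
\end{result}
\begin{proof}
  Let $(g,r) \preceq (f,s)$.
  Every shrinking system satisfies
  $\Wg_f(s) \subseteq \iota(\Wg_g(r)) \subseteq \iota(\Cg_g(r))$.
  Summing over $\Wg$ gives $\Cg_f(s) \subseteq \iota(\Cg_g(r))$.
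  So $\Cg$ is the largest shrinking system, and it equals $\Ug$ iff $\Ug$ shrinks.
  Since a linear map cannot raise the rank,
  \[
    \rank \Cg_f(s) \;\leq\; \rank \Cg_g(r)
    \quad \text{whenever } s \geq r + \dist{f}{g}.
  \]
  The ranks are finite by admissibility.
  The case $f = g$ shows that they do not increase with the radius, so the diagrams
  are defined.
  The general case, together with the one in which $f$ and $g$ are exchanged, is the
  condition in the Counting Lemma for $\ee = \dist{f}{g}$.
\end{proof}

Two choices of $\Maps$ are of interest.
With $\Maps = \{f,g\}$, we get (\ref{eqn:claim}) for every pair that satisfies the two
lemmas on which the argument in \cite{EMP11} relies.
With $\Maps$ the set of all admissible mappings in $\Pert$, we get one stable diagram
for each of them, whether or not the lemmas hold.

\paragraph{Example.}
Return to the counterexample, with $\Maps = \Pert$, and set $t_n = \max\{1, n+2\}$.
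The core of $h_n$ vanishes for $r \geq t_n$.
This is clear for $n < 0$, and for $n \geq 0$ it follows from
$(h_{-1},1) \preceq (h_n,r)$.
On the other hand, the system that keeps the well groups for $r < t_n$ and is zero
otherwise shrinks, because $|t_m - t_n| \leq |m-n|$ and the sublevel sets it keeps are
intervals or points.
The corrected diagram of $h_n$ therefore has a single non-zero point, at $t_n$.

\section{Applications}
\label{sec5}

Cores shrink by construction.
To conclude stability of the unmodified well diagrams, we have to prove that the well
groups shrink, which is where topology enters.
Throughout this section, $\Y$ is a normed vector space, $\A$ is closed and non-empty,
and $\Pert$ consists of all continuous mappings, with the supremum distance.
Pairs at infinite distance impose no condition.
Translating $f$ shows that $f_\A(x)$ is the distance of $f(x)$ from $\A$, so the
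sublevel sets are closed.

\paragraph{\v{C}ech homology.}
Preimages under continuous perturbations can be wild, and Franek and Kr\v{c}\'al
\cite{FrKr15} explain why this makes singular homology unsuitable in positive
dimensions.
We use three standard facts about \v{C}ech homology of compact Hausdorff spaces with
field coefficients; see \cite[Chapters I, IX, X]{EiSt52}.
\begin{itemize}
  \item[(F1)] Distinct components of $K$ define linearly independent classes in
    $\Hg_0(K)$.
    A closed subset that meets only finitely many components carries exactly the span
    of their classes.
  \item[(F2)] If $K$ is the union of closed sets $K_1$ and $K_2$, and classes in
    $\Hg(K_1)$ and $\Hg(K_2)$ have the same image in $\Hg(K)$, then they are the
    images of one class in $\Hg(K_1 \cap K_2)$.
    This is exactness of the Mayer--Vietoris sequence.
  \item[(F3)] The homology of a compact subset of a manifold is naturally the dual of
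    the direct limit of the cohomology groups of its open neighborhoods.
\end{itemize}
With path components in place of components, (F1) also holds for the singular homology
of any space.

\paragraph{Fixed points and contours.}
In dimension zero, a single perturbation realizes the well group.
This idea and the use of Urysohn's Lemma are due to Bannwart \cite{Ban26}.
We apply them to two mappings at once, and without assuming tameness.
\begin{result}{Component Lemma}
  Let $\X$ be a normal Hausdorff space, and assume that either
  \begin{itemize}
    \item[(a)] homology is singular, and for all $g \in \Maps$ and $r \geq 0$ the path
      components of $\X_g(r)$ are open in $\X_g(r)$; or
    \item[(b)] homology is \v{C}ech, and for all $g \in \Maps$ and $r \geq 0$ the set
      $\X_g(r)$ is compact.
  \end{itemize}
  Then the $0$-dimensional well groups shrink on $\Maps$.
\end{result}
\begin{proof}
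  Let $(g,r) \preceq (f,s)$ and $K = \X_g(r)$.
  In case (a), read `component' as `path component'.
  Choose an $r$-perturbation $h$ of $g$ for which $Z_h$ meets as few components of $K$
  as possible.
  Their number is finite because $g$ is admissible.

  Suppose one of them, $D$, is missed by $Z_{h'}$ for another $r$-perturbation $h'$.
  Then some open and closed subset $E$ of $K$ contains $D$ and misses $Z_{h'}$.
  In case (a), take $E = D$.
  In case (b), use compactness and the fact that $D$ is the intersection of the open
  and closed subsets that contain it.
  By Urysohn's Lemma, there is a continuous $\lambda : \X \to [0,1]$ that is $1$ on
  $E$ and $0$ on $K - E$.
  Since balls in $\Y$ are convex, $(1-\lambda) h + \lambda h'$ is an $r$-perturbation
  of $g$.
  Its preimage of $\A$ lies in $K$ and therefore equals $Z_h - E$, contradicting the
  choice of $h$.

  Thus every component met by $Z_h$ is met by all $Z_{h'}$.
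  By (F1), every class in $\Hg_0(K)$ carried by $Z_h$ belongs to $\Ug_g(r)$.
  But $h$ is also an $s$-perturbation of $f$, so every $0$-dimensional class in
  $\Ug_f(s)$ comes from $\Hg_0(Z_h)$, and hence from $\Ug_g(r)$.
\end{proof}
If $Z_f$ and $Z_g$ are finite, then the well groups of $f$ and $g$ vanish in positive
dimensions, and we get (\ref{eqn:claim}) for the entire well diagrams.
Case (b) includes two settings of \cite{EMP11}.
One is $f(x) = x - b(x)$ and $\A = \{0\}$, where $b : \R^m \to \R^m$ is bounded and has
finitely many fixed points.
The other arises for apparent contours, where $f$ maps a compact $2$-manifold to the
plane and $\A$ is a point with finite preimage.

\paragraph{Level sets.}
For real-valued functions, we can handle all dimensions.
The use of the Mayer--Vietoris sequence to identify these well groups goes back to
\cite{BEMP13}.
\begin{result}{Level Set Lemma}
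  Let $\X$ be a compact Hausdorff space, $\Y = \R$, and $\A = \{0\}$.
  In \v{C}ech homology, the well groups shrink on the set of all admissible functions.
\end{result}
\begin{proof}
  Let $(g,r) \preceq (f,s)$ and $\alpha \in \Ug_f(s)$.
  Cover $\X_f(s)$ by its closed subsets $L$, $M$, $R$ on which $g \leq -r$,
  $|g| \leq r$, $g \geq r$, respectively, and note that $M = \X_g(r)$.
  The zero sets of $f+s$ and $f-s$ lie in $L$ and in $R$, so $\alpha$ is the image of
  classes $\alpha_L \in \Hg(L)$ and $\alpha_R \in \Hg(R)$.

  Applying (F2) to $L$ and $M \cup R$, we get a class of $g^{-1}(-r)$ that has the same
  image in $\Hg(M \cup R)$ as $\alpha_R$.
  Let $\beta$ be its image in $\Hg(M)$, so that $\iota(\beta) = \alpha$.
  Applying (F2) to $M$ and $R$, we see that $\beta$ is also carried by $g^{-1}(r)$.

  Now let $h$ be an $r$-perturbation of $g$.
  Then $h \leq 0$ on $g^{-1}(-r)$ and $h \geq 0$ on $g^{-1}(r)$.
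  Hence $M \cap \{h \leq 0\}$ and $M \cap \{h \geq 0\}$ both carry $\beta$, and by (F2)
  so does their intersection, $Z_h$.
  Therefore $\beta \in \Ug_g(r)$.
\end{proof}

\paragraph{Mappings to the plane.}
The first case not covered by these two lemmas is $1$-dimensional homology for
$\Y = \R^2 = \mathbb{C}$ and $\A = \{0\}$.
We show that here the well diagram can fail to exist, although all continuous
perturbations are allowed.
We use \v{C}ech homology with rational coefficients.

Let $B$ be the M\"obius band of pairs $(\ell,z)$, in which $\ell$ is a line through the
origin of $\mathbb{C}$, $z \in \ell$, and $|z| \leq 2$.
Let $N = B \times \mathbb{S}^1$, and write $w \in \mathbb{S}^1 \subseteq \mathbb{C}$ for
the last coordinate.
The torus $T = \{z = 0\}$ contains a loop $a$, along which $\ell$ varies and $w = 1$,
and a loop $b$, along which $w$ varies and $\ell$ is fixed.
Let $\X$ be $N$ with a cone attached along $a$, and extend $w$ by $1$ on the cone.
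Define $f = z$ on $N$, and on the cone let $f$ be the height, which goes from $0$ at
the base to $1$ at the apex.
Since $Z_f = T$, this mapping is admissible.

For $0 < r < 1$, the sublevel set deformation retracts to $T$.
The perturbations $f + r$ and $f + rw$ have no zeros on the cone, and their zero sets
are circles in the independent classes $b$ and $2a+b$.
Hence $\Ug_f(r)$ vanishes in positive dimensions and has rank at most one.

For $1 \leq r < 2$, the sublevel set deformation retracts to the union of $T$ and the
cone.
It is connected, and $w$ induces an isomorphism from its first homology to that of
$\mathbb{S}^1$.
Let $h$ be an $r$-perturbation and $O$ an open neighborhood of $Z_h \cap N$ in $N$.
By smooth approximation and Sard's Theorem, there is a smooth $h' : N \to \mathbb{C}$
with $|h' - z| < 2$ and all zeros in $O$, such that $0$ is a regular value of $h'$ and
of its restriction to $B \times \{1\}$.
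The straight-line homotopy from $h'$ to $z+1$ has no zeros on the boundary of $N$, where
$|z| = 2$.
In particular, the zeros of $h'$ form finitely many circles.
The function $z+1$ has a single, regular zero on $B \times \{1\}$.
By homotopy invariance of the number of zeros modulo two \cite{GuPo74}, the circles
cross $B \times \{1\}$ an odd number of times, so $w$ has odd degree on one of them.
Thus $w$ is non-trivial on first cohomology for every $O$, and by (F3) it maps
$\Hg_1(Z_h \cap N)$ onto $\Hg_1(\mathbb{S}^1)$.
It follows that $Z_h$ carries all classes of dimensions $0$ and $1$, and $\Ug_f(r)$ has
rank at least two.
The rank of the well group has increased.

\section{Discussion}
\label{sec6}

Stability of well diagrams is equivalent to an inequality between ranks, and the
inclusion (\ref{eqn:shrink}) gives this inequality at once.
The well groups satisfy the inclusion in the settings of the two lemmas in Section
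\ref{sec5}, but not in general, while the cores always do.
We close with three questions.
\begin{itemize}
  \item The treatment of periodic orbits in \cite{EMP11} restricts the perturbations to
    $j$-fold composites.
    Our theorem gives stable diagrams of cores in this setting.
    Do they agree with the well diagrams?
  \item The definition of cores does not suggest an algorithm.
    Can they be computed for piecewise linear mappings to $\R^n$, and how do they
    compare with the cap product subgroups studied in \cite{FrKr15}?
  \item The domain in our last example is not a manifold, and the argument relies on
    the M\"obius band.
    Do the well groups shrink for mappings from a closed, orientable manifold to $\R^n$
    if $\A$ is a point and all continuous perturbations are allowed?
\end{itemize}

\end{document}
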